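\documentclass[12pt]{amsart}

\usepackage{fullpage,url,amssymb,enumerate}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\dlog}{dlog}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Families of rational diophantine sextuples]%
      {Varieties of general type \\ and families of rational diophantine sextuples}
\author{Claude}
\date{Autonomous unpublished manuscript}


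\begin{abstract}
  We show that every subvariety of dimension at least~$4$ of the variety of
  diophantine sextuples is of general type. This is sharp, since the rational
  sextuples constructed by Dujella, Kazalicki, Miki\'c and Szikszai fill out a threefold
  fibered in curves of genus~$1$. In particular, there is no four-parameter family of
  sextuples, and the Bombieri-Lang conjecture implies that the Zariski closure of the set of all
  rational diophantine sextuples has dimension exactly~$3$.

  We then study the tuples that contain a given triple. Under the same conjecture and a
  mild condition on the triple, all but finitely many of its extensions to a quintuple are
  regular, it has only finitely many extensions to a septuple, and it has infinitely many
  extensions to a sextuple only when the construction mentioned above applies to it.
\end{abstract}

\maketitle

%==========================================================================

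\section{Introduction}

We consider two questions about the rational diophantine tuples that might exist
beyond those given by the known constructions. A \emph{rational diophantine $m$-tuple}
consists of distinct nonzero rational numbers $a_1, \ldots, a_m$ for which
all the numbers $a_i a_j + 1$ with $i \neq j$ are squares. Dujella~\cite{Duj97} showed that
a sufficiently general quadruple has two ``regular'' extensions to a quintuple, so
quintuples come in a family of dimension~$4$. The first sextuples were found by
Gibbs~\cite{Gib06}. Dujella, Kazalicki, Miki\'c and Szikszai~\cite{DKMS17} constructed
infinitely many, and further families were given in~\cite{DK17,DKP19,DKP21}.
No septuple has been found; see~\cite{DKP26} for the current state of affairs.

The extensions of a given quadruple correspond to rational points on a diagonal curve
of genus~$5$. Stoll~\cite{Sto19} developed a method for determining these points.
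He used it to show that Fermat's quadruple $(1,3,8,120)$ and several others have no
irregular extension, and he proved the same for a one-parameter family over~$\Q(t)$.
Here we let the quadruple vary freely, which leads to varieties of higher dimension.

Our first question is how large a family of sextuples can be. The tuples of length~$m$ are
parameterized by a variety~$X_m$ of dimension~$m$, and the sextuples of~\cite{DKMS17}
are Zariski dense in a threefold in~$X_6$. Our main result, Theorem~\ref{T:main}, says that
\emph{for $m \ge 6$, every subvariety of~$X_m$ of dimension at least~$4$ is of general type.}
So no construction based on rational parameters, on elliptic curves or abelian varieties, or on
any combination of these can produce a family of sextuples of larger dimension than the
first one that was found.

The Bombieri-Lang conjecture predicts that the rational points on a variety of general
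type of positive dimension over a number field are not Zariski dense. It is well known to imply,
via~\cite{CHM97}, that the length of a rational diophantine tuple is bounded.
In Section~\ref{S:sext} we deduce from it that \emph{the Zariski closure of the set of rational
diophantine sextuples has dimension exactly~$3$.} The strategy of first locating the exceptional
subvarieties with the help of differential forms and then appealing to the conjecture is
that of Vojta's work on B\"uchi's problem~\cite{Voj00}, which deals with curves on surfaces.

The proof of the main result starts from a regular $4$-form on~$X_4$. (Its existence can also be
seen from the relation with a fiber product of elliptic surfaces that is used in~\cite{DK17}.)
On a fourfold~$Y$ of sextuples, we obtain up to~$21$ such forms. If $Y$ is not of general type,
then they are all proportional on the fibers of the Iitaka fibration of~$Y$, and this leaves very few
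ways in which a sextuple can degenerate along a fiber. This is worked out in Section~\ref{S:forms}.
In Section~\ref{S:special} we show that none of the $21$~forms can vanish, mostly by producing
curves of genus at least~$2$. In Section~\ref{S:generic} we deal with the remaining case.
There the tangent spaces of~$Y$ can be described in terms of binary quartics, and we get a
contradiction from the geometry of the associated ruled surface.

Our second question is which tuples contain a given triple. This amounts to the study of
a double cover of the square of an elliptic curve, and we describe the curves of genus~$1$ on it
in Section~\ref{S:triple}. Under the Bombieri-Lang conjecture and a mild condition on the triple,
it follows that the regular extensions and the construction of~\cite{DKMS17} account for all but
finitely many of the quintuples and sextuples containing the triple, and that only finitely many
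septuples contain it. For example, Fermat's triple $(1,3,8)$ then lies in only finitely many
irregular quintuples.

Theorem~\ref{T:main} and Proposition~\ref{P:curves} are unconditional. The upper bound in
Theorem~\ref{T:dim3} and all of Theorem~\ref{T:triple} assume the Bombieri-Lang conjecture.
A proof of this conjecture has very recently been announced by Alp\"oge;
see~\cite[\S1.4]{Tur26}. We keep it as an explicit hypothesis.
We are not able to decide whether a rational diophantine septuple exists.

%==========================================================================

\section{Varieties of diophantine tuples} \label{S:var}

Let $X_m$ be the variety over~$\Q$ given by the equations
\[ r_{ij}^2 = a_i a_j + 1 \qquad (1 \le i < j \le m) \]
and the open conditions that the $a_i$ are distinct and nonzero, that $a_i^2 \neq -1$,
and that at most one of the~$r_{ij}$ vanishes. Every rational diophantine $m$-tuple gives a
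point in~$X_m(\Q)$. (If it contains $a, -1/a, c, -1/c$ with $a \neq c$ both positive, then one of
$1 - a/c$ and $1 - c/a$ is a negative square.)

\begin{theorem} \label{T:main}
  Let $m \ge 6$ and let $Y$ be an irreducible subvariety of~$X_m$ over~$\C$ with $\dim Y \ge 4$.
  Then $Y$ is of general type.
\end{theorem}

We first bring the problem into a more symmetric form. Let $K$ be a finitely generated
extension of~$\C$. We say that $K$ is of general type if its smooth projective models are;
this property passes to finite extensions. A \emph{configuration} in~$K$ is a finite family
$(z_a)_{a \in M}$ in~$K^\times$ such that
\begin{enumerate}[1.]
  \item $z_a \neq \pm z_b$ for $a \neq b$,
  \item $K$ is algebraic over the field generated over~$\C$ by the \emph{ratios} $z_a/z_b$, and
  \item the products $t_{abc} = (z_a + z_b)(z_b + z_c)(z_c + z_a)$ with $a,b,c$ distinct
        all lie in the same square class.
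\end{enumerate}
We are free to scale all the~$z_a$ by a common factor. For later use we note that
\begin{equation} \label{E:u}
  t_{eab} = \frac{8 z_e^3 (1 - u_a u_b)}{(1 - u_a)^2 (1 - u_b)^2}\,,
  \qquad\text{where}\quad u_a = \frac{z_a - z_e}{z_a + z_e}\,.
\end{equation}

We will prove the following three statements. Almost all of the work goes into the first.

\begin{proposition} \label{P:seven}
  If $K$ has transcendence degree~$4$ and contains a configuration of seven elements,
  then $K$ is of general type.
\end{proposition}

\begin{proposition} \label{P:opposite}
  Assume that $K$ has transcendence degree~$4$ and contains a configuration $(z_0, \ldots, z_5)$.
  Set $u_j = (z_j - z_0)/(z_j + z_0)$. If $u_1, \ldots, u_5$ lie in one square class,
  then $K$ is of general type.
\end{proposition}

\begin{proposition} \label{P:six}
  If $K$ has transcendence degree~$5$ and contains a configuration of six elements,
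  then $K$ is of general type.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  Let $K = \C(Y)$. We set $a_0 = 0$ and $z_j = (1 + \sqrt{-1}\,a_j)/(1 - \sqrt{-1}\,a_j)$
  for $0 \le j \le m$. Then
  \[ z_i + z_j = \frac{2 (a_i a_j + 1)}{(1 - \sqrt{-1}\,a_i)(1 - \sqrt{-1}\,a_j)}\,, \]
  so all the $t_{abc}$ are squares in~$K$.

  If $\dim Y = 4$, then we can assume that $a_1, \ldots, a_6$ contain a transcendence basis.
  If no $r_{ij}$ with $i,j \le 6$ vanishes on~$Y$, then Proposition~\ref{P:seven} applies.
  Otherwise exactly one of them vanishes. We renumber $z_0, \ldots, z_6$ so that $z_6 = -z_0$.
  Then $u_i u_j = t_{6ij}/t_{0ij}$ is a square, and Proposition~\ref{P:opposite} applies.

  If $d = \dim Y \ge 5$, then $K$ is a finite extension of a field isomorphic to~$\C(X_d)$.
  Now $X_5$ is of general type by Proposition~\ref{P:six}, and for $n \ge 5$
  the generic fiber of $X_{n+1} \to X_n$ is a curve of genus at least~$2$. By Viehweg's
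  theorem~\cite{Vie77}, the total space of a family of such curves over a base of general
  type is of general type.
\end{proof}

%==========================================================================

\section{Differential forms and valuations} \label{S:forms}

Let $(z_a)_{a \in M}$ be a configuration in a field~$K$ of transcendence degree~$d$.
We call $I \subset M$ \emph{independent} if the ratios formed from~$I$ generate a field of
transcendence degree $\#I - 1$. This defines a matroid on~$M$. Its \emph{bases} have
$d+1$ elements, and every index lies in a basis. For $I = \{a_0, \ldots, a_d\}$ we set
\[ J_I = \dlog\frac{z_{a_1}}{z_{a_0}} \wedge \ldots \wedge \dlog\frac{z_{a_d}}{z_{a_0}} \,. \]
This is well-defined up to sign and is nonzero exactly when $I$ is a basis.

Let $I$ be a basis. If $d = 4$, let $\calG$ be the complete graph on~$I$; if $d = 5$, let
$\calG$ be the complete graph on~$I$ with three disjoint edges removed, so that $\calG$ is an octahedron.
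In both cases $\calG$ is $4$-regular. We define, up to a constant factor,
\begin{equation} \label{E:omega}
  \omega_\calG = \frac{J_I \prod_{a \in I} z_a}{\sqrt{\prod_{ab \in \calG} (z_a + z_b)}}
               = J_I \prod_{ab \in \calG} g_{ab}^{-1/4}\,,
  \qquad\text{where}\quad g_{ab} = \frac{(z_a + z_b)^2}{z_a z_b} \,.
\end{equation}
The square root is in~$K$, since modulo~$2$ the graph is the sum of an even number of triangles
(ten and four, respectively). When $d = 4$, we write $\omega_I$ for~$\omega_\calG$.

A \emph{valuation} will always be the normalized valuation~$v$ attached to a prime divisor
on a smooth model of~$K$. For a rational $d$-form~$\omega$, we write $A_v(\omega)$ for one plus
the order of~$\omega$ along the divisor. Then
$A_v(\dlog f_1 \wedge \ldots \wedge \dlog f_d) \ge 0$ for all $f_i \in K^\times$.
If we have equality and $f_2, \ldots, f_d$ are units, then the images of $f_2, \ldots, f_d$ in
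the residue field are algebraically independent, as we see by taking the residue of the form.

We say that two indices $a$ and~$b$ are \emph{close} if $v(z_a^2/z_b^2 - 1) > 0$.
We say that $v$ \emph{splits} a set of indices into two parts if
$v(z_a/z_b - 1) = 1$ for distinct $a,b$ in the same part and $v(z_a/z_b + 1) = 1$ for $a,b$
in different parts.

\begin{lemma} \label{L:types}
  The form $\omega_\calG$ is regular on every smooth projective model of~$K$.
  If $d = 4$ and $A_v(\omega_I) = 1$, then one of the following holds for the indices in~$I$.
  \begin{enumerate}[\upshape(a)]
    \item The $v(z_a)$ are equal and no two indices are close.
    \item The $v(z_a)$ are equal, exactly one pair $a,b$ is close, and $v(z_a/z_b - 1) = 1$.
    \item The $v(z_a)$ are equal, exactly one pair $a,b$ is close, and $v(z_a/z_b + 1) = 2$.
          The residues of the ratios generate a field of transcendence degree~$3$.
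    \item No two indices are close, four of the $v(z_a)$ are equal, and the fifth differs from them by~$1$.
    \item $v$ splits $I$ into parts of sizes $2$ and~$3$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For each $t \ge 1$, the condition $v(z_a^2/z_b^2 - 1) \ge t$ defines an equivalence relation
  on~$I$. Each of its classes~$Z$ consists of two halves (one of which may be empty), according to the
  sign of the residue of~$z_a/z_b$. Let $e(Z)$ be the number of edges of~$\calG$ joining the two halves.
  Choose a tree with vertex set~$I$ whose restriction to every class, for every~$t$, is connected.
  Then $J_I$ is, up to sign, the exterior product of the forms $\dlog(z_a/z_b)$ over the edges of the tree.
  If $a$ and~$b$ are close, then this form is a unit times $f \dlog f$, where $f = z_a^2/z_b^2 - 1$.
  This gives $A_v(J_I) \ge \sum_t \sum_Z (\#Z - 1)$. Since
  \[ v(g_{ab}) = 2 \max\{0, v(z_a/z_b + 1)\} - |v(z_a/z_b)| \,, \]
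  we obtain
  \[ A_v(\omega_\calG) \ge \frac{1}{4} \sum_{ab \in \calG} |v(z_a/z_b)|
                       + \sum_{t \ge 1} \sum_Z \Bigl(\#Z - 1 - \frac{e(Z)}{2}\Bigr) \,.
  \]
  A class of size~$2$ contributes at least~$\tfrac{1}{2}$. A larger class contributes at least~$1$,
  because a planar bipartite graph on $n \ge 3$ vertices has at most $2n-4$ edges.
  So the integer~$A_v(\omega_\calG)$ is positive, except possibly when all ratios are units and no two
  indices are close. In that case it is clear from~\eqref{E:omega} that $\omega_\calG$ is regular at~$v$.

  Now assume that $d = 4$ and $A_v(\omega_I) = 1$. If the $v(z_a)$ are not all equal, then
  the first sum is already at least~$1$, and we are in case~(d). Otherwise, we observe that
  halves of sizes $(1,1)$ contribute~$\tfrac{1}{2}$, halves of sizes $(2,0)$, $(2,1)$, $(2,2)$ or~$(3,2)$
  contribute~$1$, and all other classes with $\#Z > 1$ contribute more.
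  All the $v(t_{abc})$ have the same parity. This excludes a class of type $(2,1)$ or~$(2,2)$,
  two disjoint classes of type~$(1,1)$, and a class of type~$(1,1)$ that occurs only for $t = 1$.
  We are left with (a), (b), (c) and~(e). In case~(c) we have $A_v(J_I) = 2$, and $J_I$
  is a unit times $f \dlog f \wedge \dlog f_2 \wedge \dlog f_3 \wedge \dlog f_4$, where $v(f) = 2$ and
  the~$f_i$ are ratios. So their residues are algebraically independent.
\end{proof}

Let $k$ be the algebraic closure in~$K$ of the field generated by the quotients of regular
pluricanonical forms of the same weight. It is stable under all automorphisms of~$K$ over~$\C$,
it contains the quotients of the~$\omega_\calG$, and $K$ is of general type if and only if $k = K$.

\begin{proof}[Proof of Proposition~\ref{P:six}]
  Comparing the forms for different octahedra, we see that $k$ contains all quotients
  $(z_a + z_b)(z_c + z_d)/\bigl((z_a + z_c)(z_b + z_d)\bigr)$. So for any derivation~$\partial$
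  of~$K$ over~$k$, there are $s_a \in K$ such that
  \[ \partial z_a + \partial z_b = (z_a + z_b)(s_a + s_b) \qquad\text{for all $a \neq b$.} \]
  Taking the alternating sum along a $4$-cycle shows that $(s_a - s_c)/(z_a - z_c)$ changes sign
  when $\{a,c\}$ is replaced by a disjoint pair. There are three mutually disjoint pairs, so
  all the~$s_a$ have the same value~$s$. Then $\partial z_a = 2 s z_a$ for all~$a$, so $\partial$ kills
  the ratios and is zero.
\end{proof}

\emph{From now until the end of Section~\ref{S:generic}, we assume that $d = 4$ and $k \neq K$.}
Let $F$ be a smooth projective variety over~$k$ with function field~$K$. By Iitaka's theorem~\cite{Iit71},
$F$ has Kodaira dimension zero. By Kawamata's theorem~\cite[Theorem~1]{Kaw81}, the Albanese map of such
a variety is surjective. Therefore
\begin{equation} \label{E:genus}
  \text{$K\bar{k}$ does not contain the function field of a curve of genus $\ge 2$ over~$\bar{k}$.}
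\end{equation}

\begin{lemma} \label{L:genus3}
  Let $a,b,c,e$ be distinct and define $u_a, u_b, u_c$ as in~\eqref{E:u}.
  If $u_a/u_b$ and $u_a/u_c$ are in~$k$, then $u_a \in k$.
\end{lemma}

\begin{proof}
  Write $u_j = x_j u_a$ with distinct $x_j \in k^\times$. By~\eqref{E:u}, the three elements
  $1 - x_i x_j u_a^2$ lie in one square class. If $u_a \notin k$, then the square roots of their quotients
  define a $(\Z/2\Z)^2$-cover of the $u_a$-line with six branch points. It has genus~$3$,
  which contradicts~\eqref{E:genus}.
\end{proof}

We call a valuation~$v$ \emph{neutral} if it is trivial on~$k$ and $A_v(\omega_I) = 1$ for all bases~$I$.

\begin{lemma} \label{L:neutral}
  For every $f \in K \setminus k$ there is a neutral valuation~$v$ with $v(f) < 0$.
\end{lemma}

\begin{proof}
  The $\omega_I$ induce regular canonical forms on~$F$. The sum~$E$ of their divisors is an effective
  pluricanonical divisor, and every prime divisor of~$F$ outside~$E$ gives a neutral valuation.
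  If all poles of~$f$ were contained in~$E$, then $h^0(F, nE) \ge 2$ for large~$n$, which is
  impossible in Kodaira dimension zero.
\end{proof}

We call an index \emph{free} if it lies in every basis. We write $L$ for the set of free indices
and $N = M \setminus L$.

\begin{lemma} \label{L:split}
  Let $v$ be neutral. Assume that
  \begin{enumerate}[\upshape(1)]
    \item some basis contains three mutually close indices, or
    \item $v(z_a/z_b + 1) > 0$ for some $a \in L$ and $b \in N$.
  \end{enumerate}
  Then $v$ splits~$M$, every basis meets the two parts in $2$ and~$3$ elements (in some order),
  and no ratio $z_a/z_b$ with $a \neq b$ lies in~$k$.
\end{lemma}

\begin{proof}
  In case~(1), $v$ splits the given basis by Lemma~\ref{L:types}. A basis that has four elements in common with it
  again satisfies~(1). By basis exchange, $v$ splits all bases, and all indices are mutually close.
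  Since $z_a^2/z_b^2 - 1$ is nonzero and has positive valuation, it is not in~$k$. In particular,
  any two indices lie in a common basis. The claims follow.

  In case~(2), we take a basis~$I$ containing~$b$; it also contains~$a$. We have to exclude that $v$ is of
  type~(c) on~$I$. Let $K_1$ be the field generated by the ratios not involving~$z_a$; it has transcendence
  degree~$3$. In type~(c), the residues of the ratios formed from $I \setminus \{a\}$ also have transcendence
  degree~$3$, so $v$ is trivial on~$K_1$. Let $I'$ be a basis with $b \notin I'$.
  Both $J_I$ and~$J_{I'}$ are products of $\dlog(z_a/z_b)$ with a $3$-form on~$K_1$, so
  $A_v(J_{I'}) = A_v(J_I) = 2$. All $g_{cd}$ with $c,d \in I'$ are units, because $z_a/z_b$ has
  residue~$-1$ and $z_c \neq z_b$. So $A_v(\omega_{I'}) = 2$, which is impossible for neutral~$v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:opposite}]
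  The family $(-z_0, z_1, \ldots, z_5)$ is also a configuration. If four of the~$u_j$ are algebraically
  independent, then their indices together with~$0$ form a basis for both configurations.
  Comparing the two resulting forms shows that the product of these four~$u_j$ is in~$k$.
  Let $C \subset \{1,\ldots,5\}$ be the unique minimal set such that $(u_j)_{j \in C}$ is algebraically dependent.
  Then $u_1 \cdots u_5/u_j \in k$ for all $j \in C$, and so $u_i/u_j \in k$ for $i,j \in C$.
  We will show that all the~$u_j$ are in~$k$, which contradicts $k \neq K$.

  If $\#C \ge 3$, then $u_i \in k$ for $i \in C$ by Lemma~\ref{L:genus3}. For $j \notin C$, the
  elements $u_j$ and $1 - u_i u_j$ (for three $i \in C$) are squares in~$K\bar{k}$. These conditions define a
  curve of genus~$5$, so $u_j \in k$ by~\eqref{E:genus}.

  Otherwise we can assume that $C = \{5\}$ or $C = \{4,5\}$. In the configuration $(z_0, \ldots, z_5)$,
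  the index~$5$ is not free, but every $i \notin C \cup \{0\}$ is. We claim that $u_i u_5 \in k$ for these~$i$.
  If not, then by Lemma~\ref{L:neutral} some neutral~$v$ is positive on
  \[ 1 - u_i u_5 = \frac{2 z_0 (z_i + z_5)}{(z_i + z_0)(z_5 + z_0)} \,. \]
  This is impossible when $v$ splits~$M$. So $v(z_i/z_5 + 1) \le 0$ by Lemma~\ref{L:split}, and then
  $v(z_0)$ must differ from both $v(z_i)$ and~$v(z_5)$. In particular, $z_5/z_0$ is not constant, so
  $C = \{4,5\}$. Now $v$ is of type~(d) on the basis $\{0,1,2,3,5\}$, with $0$ as the exceptional index.
  Then $u_1 u_2 u_3 u_5 \in k \setminus \C$ has residue~$1$, although $v$ is trivial on~$k$. This proves the claim.
  If $C = \{5\}$, we are done. If $C = \{4,5\}$, then the claim, together with $u_1 u_2 u_3 u_5 \in k$, gives
  $u_5^2 \in k$, and again all the~$u_j$ are in~$k$.
\end{proof}

%==========================================================================

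\section{Configurations in special position} \label{S:special}

In this section and the next, we prove Proposition~\ref{P:seven}. So $\#M = 7$. Replacing $K$ by a
subfield, we can assume that it is generated by the ratios and the square roots of the quotients of
the~$t_{abc}$. Our goal in this section is to show that every $5$-subset of~$M$ is a basis.

The vectors $(\lambda_a) \in K^M$ with $\sum \lambda_a = 0$ and $\sum \lambda_a \dlog z_a = 0$ form
a space of dimension~$2$. We write a basis of it as the rows of a matrix and denote the columns by
$w_a \in K^2$. The minors $p_{ab} = \det(w_a, w_b)$ are then proportional, up to sign, to the
$J_{M \setminus \{a,b\}}$. So $a$ is free exactly when $w_a = 0$. The set~$N$ is partitioned into
\emph{classes} of indices with proportional vectors, and the bases are the complements of
the pairs taken from two different classes. By~\eqref{E:omega},
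\begin{equation} \label{E:plucker}
  p_{ab}^4 = \lambda\, c_{ab}\, \frac{g_{ab}}{\prod_{e \neq a} g_{ae} \prod_{e \neq b} g_{be}}
  \qquad\text{with $\lambda \in K^\times$ and $c_{ab} \in k$,}
\end{equation}
where $c_{ab} \neq 0$ exactly when $M \setminus \{a,b\}$ is a basis. We will combine this with the
Pl\"ucker relation $p_{ab} p_{cd} - p_{ac} p_{bd} + p_{ad} p_{bc} = 0$.

We call a pair $(C,D)$ of disjoint subsets of~$M$, each with at least two elements, \emph{rigid}
if all cross-ratios of the points $z_c$ ($c \in C$) and $-z_d$ ($d \in D$) are in~$k$.
It is enough to check this for the cross-ratios
\begin{equation} \label{E:cross}
  \frac{(z_c + z_d)(z_{c'} + z_{d'})}{(z_c + z_{d'})(z_{c'} + z_d)}
  \qquad\text{with $c,c' \in C$ and $d,d' \in D$.}
\end{equation}
If $C$ is a class with $\#C \ge 2$, then $p_{cc'} = 0$, so~\eqref{E:plucker} and the Pl\"ucker relation
show that \emph{the pair $(C, N \setminus C)$ is rigid}. (Note that $\#(N \setminus C) \ge 2$, since every
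index lies in a basis.)

Let $(C,D)$ be rigid. Then there are distinct $x_a \in k$ and a M\"obius transformation
$\varphi = \psi_1/\psi_2$ over~$K$ such that $\varphi(x_c) = z_c$ for $c \in C$ and $\varphi(x_d) = -z_d$ for $d \in D$.
We consider
\[ q(x,x') = \psi_1(x) \psi_2(x') + \psi_1(x') \psi_2(x) \]
as a $K$-point~$q$ of the projective plane of symmetric bilinear forms. It does not lie on the conic~$\Delta$
of degenerate forms. Since $q$ determines~$\varphi$ up to scaling and inversion, the ratios formed from
$C \cup D$ are algebraic over~$k(q)$. Let $P_a \in \Delta(k)$ be the point given by $(x - x_a)(x' - x_a)$.
The linear form $\ell_{ab}(q) = q(x_a, x_b)$ defines the line through $P_a$ and~$P_b$.

We write $\psi_1(x) \psi_2(x') - \psi_1(x') \psi_2(x) = \varepsilon (x - x')$; then $\varepsilon^2$ is the
discriminant of~$q$. Evaluating $t_{cc'd}$ and~$t_{cdd'}$, we find that
\begin{equation} \label{E:lines}
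  \text{the $\ell_{ab}(q)$ with $a,b \in C$ or $a,b \in D$ ($a \neq b$) lie in one square class of~$K\bar{k}$.}
\end{equation}
We also have
\begin{equation} \label{E:close}
  \frac{\varphi(x_a) - \varphi(x_b)}{\varphi(x_a) + \varphi(x_b)} = \frac{\varepsilon (x_a - x_b)}{\ell_{ab}(q)} \,.
\end{equation}
Assume that $v$ is trivial on~$k$ and that $q$ reduces at~$v$ to a point~$P$ of~$\Delta$. Then~\eqref{E:close}
shows that $\varphi(x_a)/\varphi(x_b)$ has residue~$1$ whenever $P \neq P_a, P_b$. In particular, all but at
most one of the indices in $C \cup D$ are mutually close.

\begin{lemma} \label{L:conic}
  Let $(C,D)$ be rigid and let $a,b,c,d \in D \cap N$ be distinct, with no three in the same class.
  Then $q$ lies on a smooth conic over~$k$ that passes through $P_a, P_b, P_c, P_d$.
\end{lemma}

\begin{proof}
  Let $\Pi_1, \Pi_2, \Pi_3$ be the values at~$q$ of $\ell_{ab} \ell_{cd}$, $\ell_{ac} \ell_{bd}$, $\ell_{ad} \ell_{bc}$.
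  These are the three singular members of the pencil of conics through the four points, so
  $(\sqrt{\Pi_1} : \sqrt{\Pi_2} : \sqrt{\Pi_3})$ lies on a smooth conic over~$k$.
  The~$\Pi_i$ are proportional to $(z_a + z_b)(z_c + z_d)$ and the two similar products.
  By~\eqref{E:plucker}, the Pl\"ucker relation is therefore a linear relation between the~$\sqrt{\Pi_i}$
  with coefficients in~$\bar{k}$. It is nontrivial, since no three of the indices are in the same class.
  So $\Pi_1/\Pi_2 \in k$. The member of the pencil containing~$q$ is smooth, because no~$\Pi_i$ vanishes.
\end{proof}

The next lemma deals with three indices that are dependent.

\begin{lemma} \label{L:triple}
  Assume that no ratio $z_a/z_b$ with $a \neq b$ lies in~$k$. Then $\#(C \cup L) \le 3$ for every class~$C$.
\end{lemma}

\begin{proof}
  The set $D = N \setminus C$ is dependent, so $\#D \ge 3$. Suppose that $\#D = 3$, and set $l = \#L \le 3$.
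  We scale so that $z_d = 1$ for one $d \in D$ and write $t$ for another~$z_d$; then all three are algebraic over~$\C(t)$.
  Let $K_N$ be the field generated by the~$z_b$ with $b \in N$ and the square roots of the quotients of the
  $t_{abc}$ with $a,b,c \in N$. We choose general constants $x_d \in \C$ for $d \in D$, define the M\"obius
  transformation~$\varphi$ over~$K_N$ by $\varphi(x_d) = -z_d$, and set $x_e = \varphi^{-1}(z_e)$ for $e \notin D$.
  If $l \le 2$, then $(C,D)$ is rigid, so $x_c \in k$ for $c \in C$, and $K_N$ is algebraic over the field generated
  by $t$ and these~$x_c$. If $l = 3$, then $K_N$ is algebraic over~$\C(t)$, and $N$ consists of four classes of size~$1$.

  \emph{We first show that $x_a \in k$ for all $a \in L$.} We can assume that $l \ge 1$.
  We consider $G(z) = \prod_{a \in L} (z + z_a)$ as the generic point of the symmetric power~$\PP^l$ of~$\PP^1$ over~$K_N$.
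  Comparing the forms~$\omega_I$ for two bases $M \setminus \{c,b\}$ and $M \setminus \{c,b'\}$, we get
  \begin{equation} \label{E:G}
    G(z_b)/G(z_{b'}) \in k^\times K_N^\times
  \end{equation}
  for all $b,b' \in D$, and even for all $b,b' \in N$ when $l = 3$. Any $l+1$ of these~$G(z_b)$ are homogeneous
  coordinates on~$\PP^l$. So $K$ is algebraic over~$k(t)$, and $F$ is a curve of genus~$1$.

  Let $\partial$ be the derivation of~$K$ over~$k$ with $\partial t = 1$. It maps $K_N$ into itself. By~\eqref{E:G},
  it acts on $K' = K_N(\PP^l)$, has no poles on~$\PP^l$, and is tangent to the three hyperplanes $G(z_d) = 0$ with $d \in D$.

  We claim that for $l \ge 2$, it is also tangent to the discriminant hypersurface in~$\PP^l$.
  Fix $b_0 \in N$ and a product $t_0 = t_{bb'b''}$ with indices in~$N$. The field~$K$ is obtained from
  $K_N(z_a : a \in L)$ by adjoining the square roots of $t_{abb_0}/t_0$ and~$t_{aa'b_0}/t_0$, for $a, a' \in L$ and
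  $b \in N \setminus \{b_0\}$. These elements are independent modulo squares, since each has its own prime factor
  $z_a + z_b$ or $z_a + z_{a'}$. So $K/K'$ is Galois, and its group is an extension of~$S_l$ by an elementary abelian
  $2$-group~$H$, on which $S_l$ acts by permuting a basis. A transposition interchanges
  $(\#N - 1) + (l - 2) = 4$ pairs of basis elements.

  Suppose that the claim is false, and let $v$ be a valuation of~$K$ above the discriminant. An element of~$K'$ that is
  killed by~$\partial$ cannot have a zero or pole along the discriminant. Since $k$ is stable under the Galois group,
  it is algebraic over $k \cap K'$, and so $v$ is trivial on~$k$. The inertia group of~$v$ therefore acts trivially on~$k$.
  It contains a lift~$\tau$ of a transposition. The commutators of~$\tau$ with the elements of~$H$ then also act
  trivially on~$k$, and they form a group~$(\Z/2\Z)^4$. But this group cannot act faithfully on a curve of genus~$1$.
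  This proves the claim.

  Let $\partial_0$ be the derivation of~$K$ that agrees with~$\partial$ on~$K_N$ and kills the~$x_a$ with $a \in L$.
  It, too, has no poles on~$\PP^l$ and is tangent to the three hyperplanes and to the discriminant.
  So $\partial - \partial_0$ is a global vector field on~$\PP^l$ over~$K_N$ with these properties. It is induced by a
  vector field on~$\PP^1$: this is clear for $l = 1$, and otherwise it holds because the discriminant is a conic
  or a surface whose singular locus is a twisted cubic. This vector field on~$\PP^1$ vanishes at three points.
  So $\partial = \partial_0$, and $x_a \in k$ for $a \in L$.

  \emph{We now derive a contradiction.} Set $C' = C \cup L$ if $l \le 2$ and $C' = L$ if $l = 3$. We have shown that
  $(C', D)$ is rigid. Since $K$ has transcendence degree~$4$, there are $a,b,c \in C'$ such that $x_a, x_b, x_c$ are
  algebraically independent over~$\C$. The point~$q$ is algebraic over~$\C(t)$, but not over~$k$. So it is the generic
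  point of a curve $\Gamma \neq \Delta$ defined over~$\C$.

  The three forms~$\ell_{dd'}$ with $d,d' \in D$ are homogeneous coordinates on the plane, defined over~$\C$. By~\eqref{E:lines},
  the square roots of their quotients lie in~$K\bar{k}$. Let $\tilde{\Gamma} \to \Gamma$ be the smooth curve over~$\C$ whose function
  field they generate. The pull-back of a line to~$\tilde{\Gamma}$ has even degree $n \ge 2$. Each of
  $\ell_{ab}$, $\ell_{ac}$, $\ell_{bc}$ is a generic line over~$\C$ and so has $n$ simple zeros on~$\tilde{\Gamma}$.
  These $3n$ zeros are distinct, because the lines meet in the non-constant points $P_a, P_b, P_c$ of~$\Delta$.
  By~\eqref{E:lines} again, $K\bar{k}$ contains the function field of a $(\Z/2\Z)^2$-cover of~$\tilde{\Gamma}$
  with $3n \ge 6$ branch points. This contradicts~\eqref{E:genus}.
\end{proof}

\begin{proposition} \label{P:uniform}
  No neutral valuation splits~$M$, and every $5$-subset of~$M$ is a basis.
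\end{proposition}

\begin{proof}
  Suppose that some neutral valuation splits~$M$. By Lemma~\ref{L:split}, no ratio lies in~$k$.
  So $q \notin \PP^2(k)$ for every rigid pair. For any neutral valuation that splits~$M$, every basis contains at least
  two elements of the smaller part~$B$. This means that
  \begin{equation} \label{E:B}
    \text{$\#B = 2$ and $B \subset L$, \quad or \quad $\#B = 3$ and $B \cap N$ is contained in a class.}
  \end{equation}
  Together with Lemma~\ref{L:triple}, this shows that the maximum of $\#(C \cup L)$ over the classes~$C$ is~$3$.
  We fix a class~$C$ attaining it and set $D = N \setminus C$, so that $\#D = 4$. There are three cases.
  \begin{enumerate}[1.]
    \item $\#L = 2$. Then $N$ consists of five classes of size~$1$. We claim that $(L,N)$ is rigid.
          By Lemma~\ref{L:neutral}, it suffices to show that the cross-ratios~\eqref{E:cross} for this pair are units
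          at every neutral~$v$. If $v$ splits~$M$, then this holds because $L \subset B$ by~\eqref{E:B}.
          If not, then by Lemma~\ref{L:split} the valuation of each of the four sums is the smaller of the valuations of its two terms.
          The four indices lie in a basis, so by Lemma~\ref{L:types} at least three of the~$v(z_a)$ involved are equal, and the claim follows.

          We now apply Lemma~\ref{L:conic} to two different $4$-subsets of~$N$. Since $q$ is not algebraic over~$k$,
          the two conics coincide. This conic has five points in common with~$\Delta$, so $q \in \Delta$, a contradiction.
    \item $\#L \le 1$, and no three elements of~$D$ are in one class. The pair $(C,D)$ is rigid, and by Lemma~\ref{L:conic},
          $q$ is the generic point of a conic over~$k$ through the points~$P_d$ with $d \in D$. We fix $d \in D$ and apply
          Lemma~\ref{L:neutral} to a function on the conic whose only pole is~$P_d$. This gives a neutral~$v$ at which $q$
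          reduces to~$P_d$. The five or six indices in $N \setminus \{d\}$ are mutually close, so $v$ splits~$M$ by
          Lemma~\ref{L:split}. The sets $C$ and $D \setminus \{d\}$ lie in different parts. For distinct $d', d'' \in D \setminus \{d\}$
          we have $v(\ell_{dd'}(q)) > v(\ell_{d'd''}(q))$, so~\eqref{E:close} shows that $d$ is not in the same part as~$d'$.
          The two parts therefore meet~$N$ in $C \cup \{d\}$ and $D \setminus \{d\}$. Neither set is contained in a class,
          which contradicts~\eqref{E:B}.
    \item $L = \emptyset$, and the classes are $C$, $C'$ and~$\{e\}$ with $\#C = \#C' = 3$. Both $(C, C' \cup \{e\})$ and
          $(C', C \cup \{e\})$ are rigid. So all cross-ratios of the five points $z_e$, $-z_e$ and $z_c$ ($c \in C$) are in~$k$.
          Then $z_c/z_e \in k$ by Lemma~\ref{L:genus3}, a contradiction.
  \end{enumerate}
  This proves the first statement.

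  If $L \neq \emptyset$, then $z_a/z_b \notin k$ for some $a \in L$ and $b \in N$. By Lemma~\ref{L:neutral}, there is a neutral~$v$ with
  $v(z_a/z_b + 1) > 0$. It splits~$M$ by Lemma~\ref{L:split}, which we have just excluded. So $L = \emptyset$.
  If some class~$C$ has more than one element, then $(C, M \setminus C)$ is rigid and $q \notin \PP^2(k)$.
  So the quotient of some coefficient of~$q$ by~$\varepsilon$ is not in~$k$. It has a pole at a neutral~$v$, and $q$ reduces
  at~$v$ to a point of~$\Delta$. Then six indices are mutually close, and again $v$ splits~$M$. So all classes have size~$1$.
\end{proof}

%==========================================================================

\section{Configurations in general position} \label{S:generic}

We now know that every $5$-subset of~$M$ is a basis. By Lemma~\ref{L:types}, each neutral valuation is
then of one of the types (a)--(d) on all of~$M$. That is, either there is at most one close pair and all the~$v(z_a)$
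are equal, or there is no close pair and exactly one~$v(z_a)$ differs from the others, by~$1$.

Let $T \subset K^M$ be spanned by $(1, \ldots, 1)$ and the vectors $(\partial z_a/z_a)_a$, where $\partial$ runs through
the derivations of~$K$ over~$\C$. This space has dimension~$5$, and any five of the coordinates are linearly independent on it.
Seven points in general position in~$\PP^4$ lie on a rational normal quartic~\cite[Theorem~1.18]{Har92}. So there are distinct
$x_a \in K$ and a polynomial $Q \in K[x]$ of degree $\le 4$ such that
\[ T = \bigl\{\bigl(R(x_a)/Q(x_a)\bigr)_a : R \in K[x], \deg R \le 4\bigr\} \,. \]
(These $x_a$ are unrelated to those of the previous section.) There is then a unique polynomial~$\Theta$ of degree $\le 4$
with coefficients in~$\Omega^1_{K/\C}$ such that
\begin{equation} \label{E:Theta}
  \Theta(x_a) = Q(x_a) \dlog z_a \qquad\text{for all $a \in M$.}
\end{equation}
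We can scale $Q$ and~$\Theta$ by a common factor and change the coordinate~$x$ on~$\PP^1$. Scaling the~$z_a$ by~$\lambda$
adds $\dlog \lambda$ to~$\Theta/Q$.

Let $\nu$ be the determinant of the isomorphism $(c, \partial) \mapsto cQ + \Theta(\partial)$ onto the space of polynomials of degree $\le 4$;
this is a $4$-form. Evaluating at the~$x_a$ with $a \in I$ introduces a Vandermonde determinant, and~\eqref{E:omega} becomes
\begin{equation} \label{E:h}
  \omega_I^4 = \nu^4 \prod_{\{a,b\} \subset I} h_{ab}\,, \qquad\text{where}\quad
  h_{ab} = \frac{(x_a - x_b)^4}{Q(x_a) Q(x_b) g_{ab}} \,.
\end{equation}
So the $21$ products all have the same class in the torsion-free group $K^\times/k^\times$. The incidence matrix between
pairs and $5$-subsets of~$M$ is the adjacency matrix of a Kneser graph, with eigenvalues $10$, $-4$ and~$1$.
It is invertible and has constant row sums, and so
\begin{equation} \label{E:hk}
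  h_{ab}/h_{cd} \in k^\times \qquad\text{for all pairs $\{a,b\}$ and~$\{c,d\}$.}
\end{equation}

\begin{lemma} \label{L:local}
  Let $v$ be neutral. We can choose the coordinate~$x$ and scale $Q$ and the~$z_a$ in such a way that the following hold.
  \begin{enumerate}[\upshape(1)]
    \item The $x_a$ are integral at~$v$ and have distinct residues, except that $v(x_a - x_b) = 1$ for the close pair in type~\textup{(c)}.
    \item The $Q(x_a)$ are units, except that $v(Q(x_a)) = 1$ for the exceptional index in type~\textup{(d)}.
    \item $Q$ and~$\Theta$ are regular at~$v$, and $A_v(\nu) = 1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We have $v(g_{ab}) = 4$ for the close pair in type~(c), $v(g_{ab}) = -1$ for the pairs containing the exceptional index
  in type~(d), and $v(g_{ab}) = 0$ otherwise. By~\eqref{E:hk},
  \[ 4\, v\Bigl(\frac{(x_a - x_b)(x_c - x_d)}{(x_a - x_c)(x_b - x_d)}\Bigr) = v\Bigl(\frac{g_{ab} g_{cd}}{g_{ac} g_{bd}}\Bigr) \,. \]
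  This determines the valuations of all cross-ratios and gives~(1). Since $v(h_{ab})$ does not depend on the pair, we get~(2) after
  scaling~$Q$, and then $v(h_{ab}) = 0$. So $A_v(\nu) = A_v(\omega_I) = 1$. We scale the~$z_a$ so that all but at most one of them are units.
  Then the right-hand sides in~\eqref{E:Theta} are regular. Interpolation at five of the~$x_a$ with distinct residues shows that
  $Q$ and~$\Theta$ are regular.
\end{proof}

\begin{lemma} \label{L:curve}
  $F$ is a curve of genus~$1$.
\end{lemma}

\begin{proof}
  Some ratio $z_a/z_b$ is not in~$k$, so there is a neutral~$v$ with $v(z_a/z_b + 1) > 0$. It is of type~(c).
  By Lemma~\ref{L:local}, for $c \neq a,b$ we have the congruences
  \[ \frac{h_{ac}}{h_{bc}} \equiv \frac{g_{bc}}{g_{ac}} \equiv -\Bigl(\frac{z_c - z_a}{z_c + z_a}\Bigr)^2 \]
  at~$v$. By~\eqref{E:hk}, the residues of all ratios are algebraic over~$k$. So $k$ has transcendence degree~$3$ by
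  Lemma~\ref{L:types}(c), and $F$ is a curve of Kodaira dimension zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:seven}]
  A regular differential on~$F$ has no zeros, so every closed point of~$F$ gives a neutral valuation.
  The coordinates of Lemma~\ref{L:local} define a $\PP^1$-bundle over~$F$ with sections~$x_a$.
  We spread everything out over a sufficiently small smooth threefold with function field~$k$. This gives a smooth
  family~$Y$ of curves of genus~$1$ and a $\PP^1$-bundle $\pi \colon \calP \to Y$. The equation $Q = 0$ defines a divisor~$\calD$
  on~$\calP$ of relative degree~$4$ that contains no fiber. Locally on~$Y$, we can view $\alpha = \Theta/Q$ as a section of
  $\pi^* \Omega^1_Y(\calD)$, and hence as a $1$-form on~$\calP$. It is well-defined up to adding a closed form pulled back from~$Y$.
  So $\eta = d\alpha$ is a global $2$-form on~$\calP$, with poles bounded by $\calD' = \calD + \calD_\red$.
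  By~\eqref{E:Theta}, its pull-back along each section~$x_a$ is zero.

  From now on $F$ denotes a general complex fiber of~$Y$, and we restrict all sheaves and divisors to the ruled surface
  $\Sigma = \pi^{-1}(F)$. The restriction of~$T_Y$ to~$F$ is an iterated extension of trivial line bundles, and so are those of the~$\Omega^i_Y$.

  We first determine some numerical classes on~$\Sigma$. By Lemma~\ref{L:local}(3), the bundle $\calE = \pi_* \calO(\calD)$ sits in an exact sequence
  \[ 0 \longrightarrow \calO_F \longrightarrow \calE \longrightarrow T_Y|_F \longrightarrow 0 \,. \]
  So $\calE$ is nef of degree zero. It follows that $\calD$ is nef and that $\chi(\calO(\calD)) = 0$, which means that $\calD \cdot (\calD - K_\Sigma) = 0$.
  If we write $\calD \equiv -2K_\Sigma + nf$ with $f$ a fiber and use $K_\Sigma^2 = 0$, this reads $10 n = 0$. So
  \[ \calD \equiv -2 K_\Sigma \qquad\text{and}\qquad \calD^2 = 0 \,. \]
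  Each component of~$\calD$ is then orthogonal to~$\calD$ and so is numerically a positive multiple of it. By adjunction, the components
  are disjoint smooth curves of genus~$1$, which are \'etale over~$F$.
  Some ratio has a pole on~$F$. At this pole we have type~(d), so one of the sections~$x_a$ meets~$\calD$. We write $X$ for this section.
  Then $X \cdot \calD > 0$ and
  \[ X^2 = -K_\Sigma \cdot X = \tfrac{1}{2}\, \calD \cdot X > 0 \,. \]
  The class of~$X$ is a positive linear combination of $\calD$ and~$f$, so $X$ is ample.

  Let $\beta$ be the derivative of~$\alpha$ along the fibers of~$\pi$. This is a global section of
  $\pi^* \Omega^1_Y \otimes \Omega^1_{\Sigma/F}(\calD')$, and it vanishes nowhere. Indeed, by Lemma~\ref{L:local}(3), the components of~$\alpha$
  together with the constants span all the functions $R/Q$ with $\deg R \le 4$ on each fiber. Away from~$\calD$, one of them has nonzero derivative.
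  At a point of multiplicity~$\mu$ in~$\calD$, the derivative of one of them has a pole of exact order $\mu + 1$.

  We now consider local splittings $s \colon \pi^* T_Y \to T_\calP$ over~$\Sigma$. They form a torsor under $\pi^* \Omega^1_Y \otimes T_{\Sigma/F}$.
  Each splitting gives a local section $s^* \eta$ of $\pi^* \Omega^2_Y(\calD')$, and changing $s$ by~$\phi$ changes $s^* \eta$ by $\phi \wedge \beta$.
  So $s^* \eta \wedge \beta$ is a well-defined global section of $\pi^* \Omega^3_Y(K_\Sigma + 2\calD')$.
  Along~$X$, the tangent spaces of the section~$x_a$ of~$\calP$ give a splitting~$s_X$ with $s_X^* \eta = 0$.
  So our global section vanishes on~$X$. But $K_\Sigma + 2\calD' - X$ has negative intersection with the nef divisor~$\calD$ and so has no
  nonzero sections. Since $\Omega^3_Y|_F$ is an iterated extension of trivial line bundles, we conclude that $s^* \eta \wedge \beta = 0$.

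  As $\beta$ vanishes nowhere, $s^* \eta$ is then locally a multiple of~$\beta$. So splittings with $s^* \eta = 0$ exist locally. They form a torsor under
  the kernel of $\phi \mapsto \phi \wedge \beta$, which is a line bundle of class $-2K_\Sigma - \calD' \equiv -\calD_\red$.
  Those among them that restrict to~$s_X$ on~$X$ form a torsor under a line bundle of class $-(\calD_\red + X)$. Since $\calD_\red + X$ is ample,
  this torsor is trivial by Kodaira's vanishing theorem. So there is a global splitting~$s$ over~$\Sigma$ that extends~$s_X$.

  Applying $s$ to a nonzero vector field on~$F$, we get a vector field on~$\Sigma$ that vanishes nowhere and is tangent to~$X$.
  The Lie derivative along it is a holomorphic connection on the normal bundle of~$X$. So $X^2 = 0$. This is the desired contradiction.
\end{proof}

This also completes the proof of Theorem~\ref{T:main}.

%==========================================================================

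\section{Application to rational diophantine sextuples} \label{S:sext}

We recall the description of the extensions of a triple from~\cite{Duj01,DKMS17}.
Let $(a,b,c)$ be a rational diophantine triple, with $bc + 1 = r_1^2$, $ac + 1 = r_2^2$ and $ab + 1 = r_3^2$.
The elliptic curve
\[ E \colon y^2 = (ax + 1)(bx + 1)(cx + 1) \]
has the rational points
\[ P = (0,1) \qquad\text{and}\qquad S = \Bigl(\frac{1}{abc}, \frac{r_1 r_2 r_3}{abc}\Bigr) \,. \]
Every extension of the triple is the $x$-coordinate of a point in~$E(\Q)$. Conversely, by $2$-descent, all three factors on the right are squares
at the affine points of $P + 2E(\Q)$. If a line $y = \kappa x + \lambda$ meets~$E$ in points with $x$-coordinates $x_1, x_2, x_3$, then
\begin{equation} \label{E:line}
  abc\, x_1 x_2 x_3 + 1 = \lambda^2 \,.
\end{equation}
So $x(T)\, x(T \pm S) + 1$ is always a square. The quintuples of the form $\bigl(a, b, c, x(T), x(T \pm S)\bigr)$ are the \emph{regular} ones.
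If $S$ has order~$3$, then for all but finitely many $T \in P + 2E(\Q)$, we obtain the sextuple
\begin{equation} \label{E:DKMS}
  \bigl(a, b, c, x(T), x(T + S), x(T - S)\bigr) \,.
\end{equation}
This is the construction of~\cite{DKMS17}. In terms of $u = abc\,x - 1$, the curve is given by
\begin{equation} \label{E:Eu}
  (abc\,y)^2 = (u + r_1^2)(u + r_2^2)(u + r_3^2) \,.
\end{equation}
Writing out the condition for $S$ to be a flex, we see that for $r_1 r_2 r_3 \neq 0$, the point~$S$ has order~$3$ if and only if
$1/r_1 \pm 1/r_2 \pm 1/r_3 = 0$ for some choice of signs.

\begin{theorem} \label{T:dim3}
  Let $V_m \subset \Aff^m$ be the Zariski closure of the set of rational diophantine $m$-tuples. Then $\dim V_6 \ge 3$.
  If the Bombieri-Lang conjecture holds over~$\Q$, then $\dim V_6 = 3$, and $\dim V_m \le 3$ for all $m \ge 6$.
\end{theorem}

\begin{proof}
  The rational points are dense in each geometric component of the Zariski closure of~$X_m(\Q)$, so these components are defined over~$\Q$.
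  The upper bound now follows from Theorem~\ref{T:main}.

  The lower bound is implicit in~\cite{DKMS17}; here is a short argument. With $p_i = 1/r_i$, a general rational point on the surface
  \[ p_1 + p_2 + p_3 = 0\,, \qquad w^2 = (1 - p_1^2)(1 - p_2^2)(1 - p_3^2) \]
  gives a triple with $abc = w r_1 r_2 r_3$ for which $S$ has order~$3$. The function~$p_3$ defines an elliptic fibration on this surface;
  we take one of the four sections with $w = 0$ as the origin. The fiber at $p_3 = 1$ has type~$\operatorname{I}_0^*$, so every torsion section is killed by~$2$.
  The section $p_1 = 0$, $w = 1 - p_3^2$ therefore has infinite order, and the rational points are dense on the surface.
  Scaling the~$r_i$ does not change the isomorphism class of the curve~\eqref{E:Eu}, but it moves the point~$P$, which has $u = -1$.
  So $P$ has infinite order over the function field of the surface. Taking for~$T$ in~\eqref{E:DKMS} the odd multiples of~$P$,
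  we get infinitely many distinct surfaces in~$V_6$.
\end{proof}

\begin{remark}
  If we let $T$ vary over all of~$E(\C)$, then~\eqref{E:DKMS} gives a threefold in~$X_6$ that is fibered in curves of genus~$1$.
  So the bound~$4$ in Theorem~\ref{T:main} cannot be lowered.
\end{remark}

%==========================================================================

\section{Possible extensions of a given triple} \label{S:triple}

We keep the notation of the previous section and assume that $r_1 r_2 r_3 \neq 0$.
We say that the triple is \emph{symmetric} if $a + b = c(1 - ab)$ for some ordering of $a,b,c$. A triple of positive integers is never symmetric.

The set $\{\infty, -1/a, -1/b, -1/c\}$ of branch points of $x \colon E \to \PP^1$ is disjoint from its image $\{0,a,b,c\}$ under $x \mapsto -1/x$.
So the curve $Z \subset E \times E$ given by $x x' = -1$ is smooth of genus~$5$, and $-1$ acts on it without fixed points.
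Adjoining $\sqrt{x x' + 1}$ gives a double cover $W \to E \times E$ that is branched exactly along~$Z$. Since $Z$ is ample, $W$ is of general type.
Every quintuple $\bigl(a,b,c,x(T),x(T')\bigr)$ gives a rational point on~$W$ above~$(T,T')$.

\begin{proposition} \label{P:curves}
  There is a subset $\calU$ of $E(\Q) \setminus E[2]$ of the form $\{\pm S\}$ or $\{\pm S, \pm U\}$, with $\calU = \{\pm S\}$ unless the triple is symmetric,
  such that the following holds. On every irreducible curve in~$W$ with infinitely many rational points, either one of $x(T)$ and~$x(T')$ is constant with value in
  $\{0,a,b,c\}$, or one of $T + T'$ and $T - T'$ is constant with value in~$\calU$.
\end{proposition}

\begin{proof}
  By Faltings' theorem~\cite{Fal83}, the curve has geometric genus at most~$1$. Its image~$\Gamma$ in $E \times E$ is then a translate of an elliptic curve defined over~$\Q$,
  and its normalization is unramified over~$\Gamma$. So all intersection multiplicities of $\Gamma$ and~$Z$ are even.
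  All endomorphisms of~$E$ over~$\Q$ are in~$\Z$, so $\Gamma$ is a translate of the image of $T \mapsto (mT, nT)$ with coprime integers $m$ and~$n$, and
  $\Gamma \cdot Z = 2(m^2 + n^2)$.

  The form $n\,dx/y - m\,dx'/y'$ vanishes on~$\Gamma$ and has eight zeros on~$Z$. At an intersection point of multiplicity~$\mu$, its restriction to~$Z$
  vanishes to order $\mu - 1 \ge \mu/2$. So $m^2 + n^2 \le 8$. If $\Gamma \neq -\Gamma$, then these two curves are disjoint, and we even get $m^2 + n^2 \le 4$.
  If $\Gamma = -\Gamma$, then the intersection points come in pairs, and $m^2 + n^2$ is even. In both cases $m^2 + n^2 \le 2$.

  If $mn = 0$, say $x'$ is constant on~$\Gamma$, then $-1/x'$ must be a branch point, so $x' \in \{0,a,b,c\}$.
  Otherwise we can assume, after changing the sign of~$T'$ if necessary, that $\Gamma$ is given by $T' = T + U$ with $U \in E(\Q)$.
  At each point of $\Gamma \cap Z$ we have $dx/y = dx'/y'$ on~$Z$. Where $x$ or~$x'$ is a branch point, exactly one of these two forms vanishes.
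  So we are not at such a point, and $x' = -1/x$ gives $y/x = -y'/x'$. This says that $T$ and~$-T'$ lie on a line $y = \kappa x$.
  If $x \neq x'$, then by~\eqref{E:line} the third point on this line is~$\pm S$, so $U = \pm S$.

  It remains to consider the case that $x = x' = \pm\sqrt{-1}$, and hence $T' = -T$, at all points of $\Gamma \cap Z$. Since $\Gamma$ is defined over~$\Q$, both signs occur.
  So there are points $I$ and~$I'$ with $x(I) = \sqrt{-1}$, $x(I') = -\sqrt{-1}$ and $2I = 2I' = -U$. This determines~$U$ up to sign.
  Translation by $I' - I \in E[2]$ induces an involution of the $x$-line that interchanges $\pm\sqrt{-1}$ and permutes the branch points in pairs.
  For a suitable ordering of the triple, the polynomials $x^2 + 1$, $cx + 1$ and $(ax + 1)(bx + 1)$ are then linearly dependent, which means that $a + b = c(1 - ab)$.
  Finally, $U \neq 0$, since $\sqrt{-1}$ is not a branch point. If $U$ had order~$2$, then translation by~$U$ would induce the involution with fixed points~$\pm\sqrt{-1}$.
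  This is $x \mapsto -1/x$, which does not permute the branch points.
\end{proof}

\begin{theorem} \label{T:triple}
  Assume the Bombieri-Lang conjecture for surfaces over~$\Q$. Let $(a,b,c)$ be a rational diophantine triple such that none of $ab$, $ac$, $bc$ equals~$-1$.
  \begin{enumerate}[\upshape(1)]
    \item The triple is contained in only finitely many rational diophantine septuples.
    \item If the triple is not symmetric, then all but finitely many of the quintuples containing it are regular, and all but finitely many of the sextuples containing it
          are of the form~\eqref{E:DKMS} with $S$ of order~$3$. In particular, it is contained in infinitely many sextuples if and only if $S$ has order~$3$ and $E(\Q)$ is infinite.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The set $W(\Q)$ is contained in a finite union of curves. By Proposition~\ref{P:curves}, all but finitely many quintuples $\bigl(a,b,c,x(T),x(T')\bigr)$
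  have $T + T' \in \calU$ or $T - T' \in \calU$. This gives the statement on quintuples. Each of the exceptions has only finitely many further extensions, by Faltings' theorem.

  Now consider a tuple $\bigl(a,b,c,x(T_1), \ldots, x(T_n)\bigr)$ that contains none of the exceptions. We can choose the signs of the~$T_j$ so that $T_j - T_1 \in \calU$ for all $j \ge 2$.
  If $T_i + T_j \in \calU$ for some $i,j \ge 2$, then $2T_1$ lies in a fixed finite set. So apart from finitely many tuples, all differences $T_i - T_j$ with $i \neq j$ are in~$\calU$.
  If $n = 3$ and $\calU = \{\pm S\}$, this means that $\{T_2, T_3\} = \{T_1 \pm S\}$ and $3S = 0$. This proves~(2).

  If $n = 4$, then the three differences $T_j - T_1$ can be written as $A$, $-A$ and~$B$, where $\calU = \{\pm A, \pm B\}$. From $B + A \in \calU$ we get $B = -2A$ or $A = -2B$,
  and from $B - A \in \calU$ we get $B = 2A$ or $A = 2B$. So $2A = 0$, $2B = 0$ or $5A = 0$. The first two are excluded by Proposition~\ref{P:curves}.
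  The last is excluded by Mazur's theorem~\cite{Maz77}, since $E$ has full rational $2$-torsion. This proves~(1).
\end{proof}

\begin{remark}
  For Fermat's triple $(1,3,8)$, we have $\{r_1, r_2, r_3\} = \{2,3,5\}$, so $S$ does not have order~$3$. This triple extends to infinitely many rational quadruples $(1,3,8,d)$.
  Stoll~\cite{Sto19} proved unconditionally that there is no irregular extension for $d = 120$. Theorem~\ref{T:triple} says that, under the Bombieri-Lang conjecture,
  the same is true for all but finitely many~$d$, and that only finitely many sextuples contain the triple.
\end{remark}

%==========================================================================

\begin{thebibliography}{DKMS17}

\bibitem[CHM97]{CHM97}
L.~Caporaso, J.~Harris and B.~Mazur, \emph{Uniformity of rational points},
J. Amer. Math. Soc. \textbf{10} (1997), 1--35.

\bibitem[Duj97]{Duj97}
A.~Dujella, \emph{On Diophantine quintuples}, Acta Arith. \textbf{81} (1997), 69--79.

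\bibitem[Duj01]{Duj01}
A.~Dujella, \emph{Diophantine $m$-tuples and elliptic curves},
J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 111--124.

\bibitem[DK17]{DK17}
A.~Dujella and M.~Kazalicki, \emph{More on Diophantine sextuples},
Number theory -- Diophantine problems, uniform distribution and applications, Springer, 2017, 227--235.

\bibitem[DKMS17]{DKMS17}
A.~Dujella, M.~Kazalicki, M.~Miki\'c and M.~Szikszai,
\emph{There are infinitely many rational Diophantine sextuples},
Int. Math. Res. Not. (2017), no.~2, 490--508.

\bibitem[DKP19]{DKP19}
A.~Dujella, M.~Kazalicki and V.~Petri\v{c}evi\'c,
\emph{There are infinitely many rational Diophantine sextuples with square denominators},
J. Number Theory \textbf{205} (2019), 340--346.

\bibitem[DKP21]{DKP21}
A.~Dujella, M.~Kazalicki and V.~Petri\v{c}evi\'c,
\emph{Rational Diophantine sextuples containing two regular quadruples and one regular quintuple},
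Acta Math. Spalatensia \textbf{1} (2021), 19--27.

\bibitem[DKP26]{DKP26}
A.~Dujella, M.~Kazalicki and V.~Petri\v{c}evi\'c, \emph{Seven squares from three numbers},
preprint (2026), arXiv:2604.08729.

\bibitem[Fal83]{Fal83}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern},
Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Gib06]{Gib06}
P.~Gibbs, \emph{Some rational Diophantine sextuples}, Glas. Mat. Ser.~III \textbf{41} (2006), 195--203.

\bibitem[Har92]{Har92}
J.~Harris, \emph{Algebraic geometry. A first course}, Graduate Texts in Mathematics 133, Springer, 1992.

\bibitem[Iit71]{Iit71}
S.~Iitaka, \emph{On $D$-dimensions of algebraic varieties}, J. Math. Soc. Japan \textbf{23} (1971), 356--373.

\bibitem[Kaw81]{Kaw81}
Y.~Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. \textbf{43} (1981), 253--276.

\bibitem[Maz77]{Maz77}
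B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem[Sto19]{Sto19}
M.~Stoll, \emph{Diagonal genus 5 curves, elliptic curves over $\Q(t)$, and rational diophantine quintuples},
Acta Arith. \textbf{190} (2019), 239--261.

\bibitem[Tur26]{Tur26}
G.\,C.~Turcas, \emph{On Serre's uniformity question and the Bombieri-Lang conjecture},
preprint (2026), arXiv:2612.13015.

\bibitem[Vie77]{Vie77}
E.~Viehweg, \emph{Canonical divisors and the additivity of the Kodaira dimension for morphisms of relative dimension one},
Compositio Math. \textbf{35} (1977), 197--223.

\bibitem[Voj00]{Voj00}
P.~Vojta, \emph{Diagonal quadratic forms and Hilbert's tenth problem},
Contemp. Math. \textbf{270} (2000), 261--274.

\end{thebibliography}

\end{document}
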